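\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{cor}[theorem]{\sc Corollary}
\newtheorem{prop}[theorem]{\sc Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{\sc Remark}

\def\PG{\mathrm{PG}}
\def\F{\mathbb{F}}
\def\Fq{\mathbb{F}_q}
\def\Z{\mathbb{Z}}
\def\cH{\mathcal{H}}
\def\cM{\mathcal{M}}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Clubs, self-adjoint maps and the classification of\\ linear sets of minimum size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $\Fq$-linear sets of minimum size among those of rank $k\le n+r-2$ spanning $\PG(r-1,q^n)$ are classified for $n$ prime and $q>2$. They are the sets of club type and the polynomial examples of Jena and Van de Voorde. This determines the smallest nontrivial linear blocking sets of $\PG(2,q^n)$, and the functions on $\F_{p^n}$, $p$ odd, attaining the lower bound $p^{n-1}+1$ in the direction theorem. The structure persists well above the minimum: a function with fewer than about $p^{n-1}+p^{n-2}-p^{n-3}$ directions is self-adjoint up to a scalar and a constant. For arbitrary $n$ and $r$, a structure theorem is obtained for the linear sets with fewer than about $q^{k-1}+q^{k-2}-k^2q^{k-3}$ points.

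A.M.S. CLASSIFICATION: 51E20, 51E21, 11T06
\end{abstract}

\section{Introduction}\label{sec:intro}

Throughout, $K=\F_{q^n}$, $V=K^r$ with $r\ge2$, and $U$ is a $k$-dimensional $\Fq$-subspace spanning $V$ over $K$. It defines a linear set $L_U$ of rank $k$ in $\PG(r-1,q^n)$. A point $P$, and each of its nonzero vectors, has \emph{weight} $w(P)=\dim_{\Fq}(U\cap P)$, and is \emph{heavy} if $w(P)\ge2$. Put $\theta_j=(q^j-1)/(q-1)$ for $j\ge0$ and $\theta_j=0$ for $j<0$. The $F$-span of $1,t,\ldots,t^{a-1}$ is written $F[t]_{<a}$. The subspace $U$ is called
\begin{itemize}
\item of \emph{club type} if, in some basis of $V$, $U=S\times\Fq^{\,r-1}$ for a subspace $S$ of $K$;
\item of \emph{polynomial type} if, in some basis of $V$, $U=\Fq[\lambda]_{<k_1}\times\cdots\times\Fq[\lambda]_{<k_r}$, where $K=\Fq(\lambda)$ and $k_1+\cdots+k_r=k$;
\item \emph{self-polar} if $r=2$, $k=n$, and the form $\Tr(c\det(u,u'))$ vanishes on $U$ for some $c\in K^*$.
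\end{itemize}
The graph of an $\Fq$-linear map $f:K\to K$ is self-polar exactly when a nonzero multiple of $f$ is self-adjoint for the trace form.

The clubs investigated by Lavrauw and Zanella \cite{LZ} have rank three and $q^2+1$ points. They are the first case of an extremal problem. By De Beule and Van de Voorde \cite{DV}, a linear set of rank $k$ on a line with a point of weight one has at least $q^{k-1}+1$ points. For $k=n$ this is the lower bound in the direction theorem \cite{BBBSS,Ball}. The bound is attained by the club type and, as Jena and Van de Voorde found \cite{JV}, by the polynomial type. To the best of the author's knowledge, the sets attaining it have been classified only for $k\le5$, or assuming two points whose weights add up to $k$; see \cite{NPSZ} and its references. For $r>2$ the minimum size was determined in \cite{AS} when $n$ is prime and $n\le q$.

Section \ref{sec:2} expresses $|L_U|$ through a common divisor of certain determinants. It follows that minimum size forces the values of $\det(u,u')$ on $U$ to span only $k-1$ dimensions. Section \ref{sec:3} deals with hypersurfaces of heavy vectors. For all $n$ and $r$ it describes the linear sets having a point of weight one and fewer than $\theta_k-(k-2)^2\theta_{k-2}$ points (Theorem \ref{thm:gap}). It also extends the linear Vosper theorem of Bachoc, Serra and Z\'emor \cite{BSZ} from products $A\times B$ to arbitrary subspaces of $K^2$. Section \ref{sec:4} treats rank $n$, where the self-polar subspaces appear. The main result is Theorem \ref{thm:main} in Section \ref{sec:5}: for $n$ prime, $q>2$ and $k\le n+r-2$,
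\[
|L_U|\ \ge\ q^{k-1}+q^{k-2}+\cdots+q^{k-r+1}+1,
\]
\emph{with equality if and only if $U$ is of club type or of polynomial type}. The consequences for blocking sets and directions are drawn there. For $q=2$ the classification is proved except in rank $n+r-2$. For composite $n$ no exact classification is claimed, and an appendix shows that examples of a different kind occur.

\section{Moore determinants and the size of a linear set}\label{sec:2}

Let $F$ be $\Fq$ or the function field of an absolutely irreducible variety over $\Fq$. A subscript $F$ denotes extension of scalars. Then $K_F$ is a cyclic extension of $F$ of degree $n$, and weights are defined for the vectors of $U_F$ as before. The \emph{generic vector} of $U$ is the one with indeterminate coordinates. It has weight one as soon as some vector of $U$ does. Moore's criterion will be used freely: if $\sigma$ is any generator of $\mathrm{Gal}(K_F/F)$, then $x_1,\ldots,x_m\in K_F$ are independent over $F$ if and only if $\det(\sigma^{i-1}x_j)\ne0$.

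\begin{lemma}\label{lem:kron}
Let $K_F=F(t)$, and let $N$ be an $F$-subspace of a finite-dimensional $K_F$-space such that $N\cap t^{-1}N$ has codimension $c$ in $N$. Then $N$ is the direct sum of a $K_F$-subspace and of $c$ subspaces $F[t]_{<k_i}e_i$.
\end{lemma}
\begin{proof}
This is the Kronecker normal form of the pair of injective maps $x\mapsto x$, $x\mapsto tx$ from $N\cap t^{-1}N$ to $N$.
\end{proof}

Define $g_m=\sum_P\theta_{w(P)-m}$. The number of points of weight greater than $m$ is $g_m-qg_{m+1}$. In particular
\begin{equation}\label{eq:size}
|L_U|=\theta_k-qg_1.
\end{equation}
Since $\theta_j\le(q+1)\theta_{j-1}$ for $j\ge2$,
\begin{equation}\label{eq:skip}
g_m\le(q+1)g_{m+1}\quad\mbox{if no point has weight }m+1.
\end{equation}

Assume now $r=2$ and $k\le n$. Choose coordinates $(a,b)$ such that $\langle(0,1)\rangle\notin L_U$, and identify the point $\langle(1,y)\rangle$ with $y$. Let $\Omega$ be the algebraic closure of $K$, and $E=U\otimes_{\Fq}\Omega$. For $i\in\Z/n\Z$, let $a_i,b_i\in E^*$ be the linear extensions of $u\mapsto a(u)^{q^i}$ and $u\mapsto b(u)^{q^i}$. Put
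\[
\ell_i=b_i-Y_ia_i,\qquad G_m=\prod_{y\in L_U}(Y-y)^{\theta_{w(y)-m}},
\]
so that $\deg G_m=g_m$. For a polynomial $\Phi$ in $Y_0,\ldots,Y_{n-1}$, let $\Phi^\flat$ be obtained by substituting $Y^{q^i}$ for $Y_i$. This substitution is injective on polynomials of degree less than $q$ in each variable, in particular on multi-affine ones.

A point $P=y$ of weight $w$ gives two subspaces of $K$,
\[
S=a(U\cap P),\qquad T=(b-ya)(U),
\]
of dimensions $w$ and $k-w$. The forms $x\mapsto x^{q^i}$ on $S$ define a matroid $\cM_S$ on $\Z/n\Z$, with rank function $\rk_S$, which is invariant under translations. The same applies to $T$.

\begin{lemma}\label{lem:div}
Let $I,J\subseteq\Z/n\Z$, $m=|I|+|J|$ and $e=k-|I|-2|J|\ge0$. Let $\Phi$ be the determinant of the forms $a_i$ $(i\in I)$, $a_j,b_j$ $(j\in J)$ and $\ell_0,\ldots,\ell_{e-1}$. Then $\Phi^\flat$ has degree at most $\theta_e$ and is divisible by $G_m$. At a point of weight $w$, $m\le w\le m+e$, its order is exactly $\theta_{w-m}$ if and only if
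\[
I\cup J\cup\{0,\ldots,w-m-1\}\quad\mbox{and}\quad J\cup\{w-m,\ldots,e-1\}
\]
are bases of $\cM_S$ and $\cM_T$, respectively.
\end{lemma}
\begin{proof}
Take a basis of $U$ starting with a basis of $U\cap P$, and replace $b_j$ by $b_j-y^{q^j}a_j$, which vanishes on $U\cap P$. In the first $w$ columns, $\ell_i^\flat$ equals $-(Y-y)^{q^i}a_i$. Each nonzero term of the Laplace expansion along these columns uses at least $w-m$ of the rows $\ell_i^\flat$ there, so it has order at least $\theta_{w-m}$. Only the term using $\ell_0^\flat,\ldots,\ell_{w-m-1}^\flat$ can have this order. Its coefficient is, up to sign, the product of the two minors in the statement.
\end{proof}

Write $\omega(u,u')=\det(u,u')$. The subspace $U$ is called \emph{critical} if the $\Fq$-span of $\omega(U,U)$ has dimension $k-1$. For $k=n$ a critical subspace is self-polar. Define
\[
J_j=\det(a_j,b_j,\ell_0,\ldots,\ell_{k-3}),\qquad j\in\Z/n\Z.
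\]

\begin{prop}\label{prop:crit}
Let $r=2$ and $k\le n$, and assume that the generic vector has weight one.
\begin{itemize}
\item[(i)] $J_{k-2}\neq0$ and $g_1\le\theta_{k-2}$, that is, $|L_U|\ge q^{k-1}+1$.
\item[(ii)] If every $J_j$ is a scalar multiple of $J_{k-2}$, then $U$ is critical. This is the case if $|L_U|=q^{k-1}+1$.
\end{itemize}
\end{prop}
\begin{proof}
For general $v\in E$ put $Y_i=b_i(v)/a_i(v)$. Then $\ell_i$ becomes proportional to the $i$-th component of the map $\omega(v,\cdot):E\to K\otimes\Omega=\Omega^n$, which has rank $k-1$. By Moore's criterion, applied to the generic vector, $\ell_0,\ldots,\ell_{k-2}$ are independent. They vanish at $v$ and $a_{k-2}$ does not. Hence $J_{k-2}\ne0$, and \emph{(i)} follows from Lemma \ref{lem:div} and (\ref{eq:size}). If $g_1=\theta_{k-2}$, every $J_j^\flat$ is a scalar multiple of $G_1$, so the $J_j$ are proportional.

Suppose $J_j=p_jJ_{k-2}$ for all $j$. The forms $\ell_0,\ldots,\ell_{k-3}$ cut out a subspace $\langle v,v'\rangle$, and $\omega(v,v')$ is proportional to the vector of the values of the $J_j$. So $p=(p_j)$ lies in $\omega(v,E)$ for general $v$. The same holds for its conjugates $(p_{j+i}^{q^{-i}})_j$, since $\omega$ is defined over $\Fq$. As $p_0=\cdots=p_{k-3}=0$ and $p_{k-2}=1$, the conjugates with $0\le i\le k-2$ are independent. Hence they span $\omega(v,E)$, which therefore does not depend on $v$.
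\end{proof}

For $n\le q$ the next statement is contained in \cite{CMP}.

\begin{prop}\label{prop:one}
If $n$ is prime and $k\le(r-1)n$, then $L_U$ has a point of weight one.
\end{prop}
\begin{proof}
Let $v\in U_F$ be the generic vector, and suppose $tv\in U_F$ with $t\in K_F\setminus F$. Taking partial derivatives gives $tU_F\subseteq U_F+K_Fv$. Since $F(t)=K_F$, this implies $U_F+K_Fv=V_F$, whence $k\ge(r-1)n+2$. So $v$ has weight one.

Let $\xi$ have degree $r^2$ over $K$. The map $(x_0,\ldots,x_{r-1})\mapsto(\sum x_i\xi^i,\sum x_i\xi^{ri})$ into $K(\xi)^2$ sends non-proportional vectors to non-proportional vectors, also over $F$. So it preserves all weights, and Proposition \ref{prop:crit} gives $g_1\le\theta_{k-2}$. Then $(q+1)g_1<\theta_k=g_0$, and (\ref{eq:skip}) applies.
\end{proof}

\section{Hypersurfaces of heavy vectors}\label{sec:3}

Here $n$ and $r$ are arbitrary, and $L_U$ is assumed to have a point of weight one. Let $\phi=(\phi_1,\ldots,\phi_{k-1})$ be a sequence of $\Fq$-linear forms on $\bigwedge_K^2V$. The $k-1$ forms $\phi_i(v\wedge\cdot\,)$ on $U$ vanish at $v$. Hence their vector of signed maximal minors is $\Psi_\phi(v)\,v$, for a form $\Psi_\phi$ of degree $k-2$ over $\Fq$. A nonzero vector of $U_F$ is heavy if and only if all $\Psi_\phi$ vanish on it, and some $\Psi_\phi$ is nonzero. An absolutely irreducible hypersurface on which all $\Psi_\phi$ vanish is called \emph{heavy}.

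\begin{theorem}\label{thm:heavy}
Assume that a heavy hypersurface is defined over $\Fq$. Then there is a subfield $K_1=\F_{q^s}$ of $K$, $s>1$, such that one of the following holds, where $V_1$ is the $K_1$-span of $U$.
\begin{itemize}
\item[(i)] $U$ has codimension $s-1$ in $V_1$, so that $L_U=L_{V_1}$ is $K_1$-linear.
\item[(ii)] A $K_1$-hyperplane $V_0$ of $V_1$ meets $U$ in a hyperplane of $U$, which has codimension at most $s-2$ in $V_0$.
\item[(iii)] $U$ contains a $K_1$-subspace $V_0$ with $V_1/V_0\cong K_1^2$, and $U/V_0$ is of polynomial type or self-polar in $V_1/V_0$.
\end{itemize}
\end{theorem}
\begin{proof}
Let $\cH$ be the affine cone of the hypersurface, $F$ its function field, and $v\in U_F$ its generic point. The space $S=\{t\in K_F\mid tv\in U_F\}$ has dimension $w\ge2$, and $F(S)=(K_1)_F$ for a subfield $K_1\ne\Fq$. Replacing $K$ and $V$ by $K_1$ and $V_1$, assume $F(S)=K_F$. Since $F$ is infinite, $K_F=F(t)$ for some $t\in S$. The existence of a vector of weight one gives $k\le(r-1)n+1$, and equality is case \emph{(i)}. So let $k\le(r-1)n$.

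Suppose that a subspace of $U_F$ contains $v$ and that all its nonzero vectors are heavy. Then it lies in $\cH$, because $v$ is on no other component of a nonzero $\Psi_\phi$. In particular $Sv$ lies in the tangent hyperplane $U'\subset U_F$ of $\cH$ at $v$. This hyperplane consists of the vectors $\partial v$, where $\partial$ ranges over the derivations of $F/\Fq$. As in Terracini's lemma, differentiating the relations $xv\in U_F$, $x\in S$, gives
\[
SU'\subseteq U_F+K_Fv.
\]
Take annihilators in the $K_F$-dual of $V_F$ with respect to the trace pairing:
\[
N=(U_F+K_Fv)^\perp,\qquad N'=(U'+K_Fv)^\perp.
\]
Then $c:=\dim N=(r-1)n-k+w\ge2$, $\dim N'=c+1$, and $SN\subseteq N'$. Since $U$ spans $V$, there is no nonzero $K_F$-subspace in $N$. By Lemma \ref{lem:kron}, there is a linear form $\ell$ such that
\[
N=F[t]_{<c}\,\ell,\qquad N'=F[t]_{<c+1}\,\ell,\qquad c\le n-1.
\]
Let $\delta$ be the derivative at $t$ of the minimal polynomial of $t$. The trace dual of $F[t]_{<c}$ is $\delta^{-1}F[t]_{<n-c}$, so
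\begin{equation}\label{eq:ell}
\ell(U_F)=\delta^{-1}F[t]_{<n-c},\qquad \ell(U')=\delta^{-1}F[t]_{<n-c-1}.
\end{equation}

If $c=n-1$, then $U'$ lies in $\ker\ell$ with codimension $n-w$. All its nonzero vectors are then heavy, so $U'$ coincides with $\cH$ and is defined over $\Fq$. This is case \emph{(ii)}.

Assume $c\le n-2$. Comparing degrees in $S\,F[t]_{<c}\subseteq F[t]_{<c+1}$ gives $S=\langle1,t\rangle$. Hence the image $\bar N$ of $U_F^\perp$ modulo $K_F\ell$ has dimension $rn-k-c=n-2$. Differentiating $t^i\ell\in U_F^\perp$ shows that $t^i\partial\ell\in\bar N$ for $i<c$. The span $W$ of these elements with $i<c-1$ therefore lies in $\bar N\cap t^{-1}\bar N$. Since $(\partial\ell)(v)=-\ell(\partial v)$, evaluation at $v$ maps $W$ onto $F[t]_{<c-1}\,\ell(U')$, which has dimension $n-3$ by (\ref{eq:ell}). By Lemma \ref{lem:kron}, $\bar N$ spans one dimension over $K_F$. Thus $U^\perp$ spans two dimensions over $K$, and $U$ contains a $K$-subspace $V_0$ of codimension two.

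Factoring out $V_0$ preserves the weights of the vectors outside $V_0$. So assume $r=2$ and $k=n+2-c$. Now $\ell$ is a multiple of $\omega(v,\cdot)$. Let $y=b(v)/a(v)\in K_F$, with conjugates $y_i$. By (\ref{eq:ell}), the elements $\partial y$ form a multiple of $F[t]_{<k-3}$. The conjugates of $t$ are distinct, so by Vandermonde any $k-3$ of the $y_i$ have independent differentials, and are algebraically independent. As $v$ is heavy, every $J_j$ vanishes at $(y_0,\ldots,y_{k-3})$. The irreducible relation between these $k-2$ elements involves all of them and divides the multi-affine polynomials $J_j$. Hence the $J_j$ are proportional, and $U$ is critical by Proposition \ref{prop:crit}. If $c=2$, then $U$ is self-polar.

Let $c\ge3$, so that $4\le k<n$, and let $H$ be the span of $\omega(U,U)$. By (\ref{eq:ell}), $H_F=S\,\omega(v,U_F)$ is a multiple of $F[t]_{<k-1}$. So the $n$ forms $x\mapsto x^{q^i}$ on $H$ are points of a normal rational curve in $\PG(k-2,K_F)$, and their parameters are the conjugates of $t$. Since $n\ge k+1$, this is the only normal rational curve through them. Hence it is defined over $\Fq$, and has a parametrization over $\Fq$. In it the $n$ points have parameters $\lambda^{q^i}$, with $K=\Fq(\lambda)$.

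The two parametrizations differ by an element of $\PGL(2,F)$, so $S$ is a multiple of $\langle1,\lambda\rangle_F$. Thus $K_Fv$ contains a nonzero vector of $D_F$, where $D=U\cap\lambda^{-1}U$. The $y_i$ then have transcendence degree at most $\dim D-1$, whence $\dim D\ge k-2$. By Lemma \ref{lem:kron}, $U$ is of polynomial type.
\end{proof}

The following consequence has content when $q$ is larger than about $(k-2)^2$. No relation between $q$ and $n$ is required.

\begin{theorem}\label{thm:gap}
If $L_U$ has a point of weight one and
\[
|L_U|<\theta_k-(k-2)^2\theta_{k-2},
\]
then $U$ is as in (i), (ii) or (iii) of Theorem \ref{thm:heavy}.
\end{theorem}
\begin{proof}
Otherwise the greatest common divisor $\Gamma$ of the $\Psi_\phi$, say of degree $e$, has no absolutely irreducible factor over $\Fq$. A rational zero of an $\Fq$-irreducible factor of $\Gamma$ lies on all of its conjugate components. So the rational zeros of $\Gamma$ lie on a variety of codimension two and degree at most $e^2$. The other heavy vectors are zeros of two coprime linear combinations of the $\Psi_\phi/\Gamma$. Hence all heavy points of $\PG(U)$ lie on a variety of pure dimension $k-3$ and degree at most $(k-2)^2$. Such a variety has at most $(k-2)^2\theta_{k-2}$ rational points \cite{LR}. The remaining points of $\PG(U)$ give distinct points of $L_U$, a contradiction.
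\end{proof}

For prime $n$, Theorem \ref{thm:heavy} can be applied over any $\Fq$.

\begin{theorem}\label{thm:vosper}
Let $n$ be prime, $r=2$ and $k<n$. If $U$ is critical, in particular if $|L_U|=q^{k-1}+1$, then $U$ is of club type or of polynomial type.
\end{theorem}
\begin{proof}
Assume $k\ge3$. Proposition \ref{prop:one} provides a point of weight one. Since $U$ is critical, all $\Psi_\phi$ are scalar multiples of one form $\Psi$. An absolutely irreducible factor of $\Psi$ has field of definition $\F_{q^e}$ with $e\le k-2$, so $e$ is coprime to $n$. Apply Theorem \ref{thm:heavy} to $U\otimes\F_{q^e}\subset\F_{q^{en}}^2$. As $n$ is prime and $k<n$, this subspace is of club type, or of polynomial type with $k_1,k_2\ge2$. The zero set of $\Psi$ is a hyperplane in the first case. In the second it is the zero set of the resultant of two binary forms. Both are irreducible, so $e=1$.
\end{proof}

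\begin{remark}
Take $U=A\times B$, where $\dim A,\dim B\ge2$ and $\dim AB=\dim A+\dim B-1\le n-2$. Theorem \ref{thm:vosper} and Lemma \ref{lem:kron} show that $A$ and $B$ have bases in geometric progression with a common ratio. This is the linear Vosper theorem for finite fields, proved in \cite{BSZ} by means of codes of quadratic forms.
\end{remark}

\section{Linear sets of rank $n$ on a line}\label{sec:4}

In this section $n$ is an odd prime, $q>2$, $r=2$ and $k=n$. Then $U$ is the graph of a map $f$, the $a_i$ form a basis of $E^*$, and $b_i=\sum_jM_{ij}a_j$, where $M$ is the Dickson matrix of $f$. For $X\subseteq\Z/n\Z$, let $A_X$ be the span of the $a_i,b_i$ with $i\in X$. Its dimension is $|X|+\rho(X)$, where $\rho(X)$ is the rank of the submatrix of $M$ with rows in $X$ and columns outside $X$. For any point $P$ of $L_U$, restriction to $U\cap P$ shows that
\begin{equation}\label{eq:rank}
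|X|+\rho(X)\ge\rk_S(X)+\rk_T(X).
\end{equation}

\begin{lemma}\label{lem:res}
Let $\Phi,\Phi'$ be multi-affine in $Y_0,\ldots,Y_m$, and $\partial=\partial/\partial Y_m$. If $\Phi^\flat$ and $\Phi'^{\,\flat}$ have a common divisor of degree greater than $2\theta_m$, then $\Phi\,\partial\Phi'=\Phi'\,\partial\Phi$.
\end{lemma}
\begin{proof}
The difference $\Delta$ of the two sides does not involve $Y_m$, and has degree at most $2<q$ in the other variables. So $\Delta^\flat$ has degree at most $2\theta_m$. It is a multiple of the common divisor, hence $\Delta^\flat=0$ and $\Delta=0$.
\end{proof}

\begin{theorem}\label{thm:adjoint}
If $|L_U|<\theta_n-2q\theta_{n-3}$, then $U$ is self-polar.
\end{theorem}
\begin{proof}
By (\ref{eq:size}), $g_1>2\theta_{n-3}$, so there is a heavy point. If its weight is $n-1$, then $U$ is of club type, hence critical. So let its weight be at most $n-2$.

The function $\rho$ is submodular and invariant under translations. It is positive on proper nonempty sets, because $n$ is prime and $M$ is not diagonal. Suppose $\rho(X)=1$ with $2\le|X|\le n-2$. Passing to the adjoint of $f$ transposes $M$ and preserves the weights, so assume $|X|<n/2$, with $|X|$ minimal. By (\ref{eq:rank}), $|X|\ge3$, say $0,i,j\in X$. By submodularity and minimality, distinct translates of $X$ share at most one element. Hence $n>|X|(|X|-1)$. The set $X'=(X-j)\cup(X+i-j)$ has $\rho(X')=1$ and meets $X$ in $\{0,i\}$, and $|X\cup X'|\le3|X|-3<n$. So $\rho(\{0,i\})=1$, a contradiction.

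Consider now the $(n-2)$-dimensional space $a_{n-2}=b_{n-2}=0$. By what was just proved, any $m$ of the pencils $\langle a_i,b_i\rangle$, $0\le i\le n-3$, span at least $m+1$ dimensions on it, for $0<m<n-2$. Thus, after a projective change of each variable, $J_{n-2}$ becomes $\det(M'-\diag(Y_i))$ for an irreducible matrix $M'$. Such a determinant is an irreducible polynomial \cite{Sch}. So $J_{n-2}$ is irreducible and involves $Y_{n-3}$. By Lemmas \ref{lem:div} and \ref{lem:res} it divides $J_{n-1}$. All other $J_j$ are zero, and Proposition \ref{prop:crit} applies.
\end{proof}

\begin{remark}
Self-polar subspaces of neither club nor polynomial type do occur in this range. Let $n\ge5$ and $f(x)=x^q+x^{q^{n-1}}$, so that all weights are at most two. For $\lambda\notin\Fq$ the alternating form $\Tr(\lambda\omega)$ on $U$ has radical $U\cap\lambda^{-1}U$, which is nonzero as $n$ is odd. A point of weight two accounts for $q+1$ of the $\theta_{n-1}$ spaces $\langle1,\lambda\rangle$. So $g_1\ge\theta_{n-1}/(q+1)$, and $|L_U|\le q^{n-1}+q^{n-3}+\cdots+q^2+1$.
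\end{remark}

To single out the self-polar subspaces of minimum size, a property of $\cM_S$ is needed. The terminology is that of \cite{Ox}. The dual of $\cM_S$ is $\cM_{S^\perp}$, and the connectivity function
\[
\kappa(X)=\rk_S(X)+\rk_{S^\perp}(X)-|X|
\]
is submodular and invariant under complements.

\begin{lemma}\label{lem:matroid}
Let $S$ be a $w$-dimensional $\Fq$-subspace of $K$.
\begin{itemize}
\item[(i)] If $2\le w\le n-2$, then $\cM_S$ is $3$-connected, so $\kappa(X)\ge2$ for $2\le|X|\le n-2$.
\item[(ii)] If $3\le w\le n-3$, then $\kappa(X)\ge3$ for each $X$ containing $0,2,4$ and none of $1,3,5$.
\end{itemize}
\end{lemma}
\begin{proof}
By Moore's criterion, arithmetic progressions of length at most $w$ are independent, and those of length at most $n-w$ are coindependent. The components of $\cM_S$ are permuted by the translations and are not singletons, so $\cM_S$ is connected.

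\emph{(i)} Let $X$ be a smallest set with $|X|\ge2$ and $\kappa(X)=1$, and suppose $|X|<n/2$. For a translate $X'\ne X$ meeting $X$, submodularity gives $\kappa(X\cap X')=\kappa(X\setminus X')=1$. So $|X|=2$, but then $\kappa(X)=2$.

\emph{(ii)} By \emph{(i)} and submodularity, the following rule holds. If $\kappa(A),\kappa(B)\le2$ and one of $A\cap B$, $A\cup B$ has size between $2$ and $n-2$, then the other has $\kappa\le2$.

Let $X$ be a minimal counterexample. By the rule, $X\setminus(X-1)$ is also a counterexample. So $X\cap(X-1)=\emptyset$; in particular $-1\notin X$ and $|X|<n/2$. The set $X_1=X\cup(X+2)$ then avoids $1,3,5$, has $\kappa(X_1)\le2$, and satisfies $0<|X_1\setminus X|\le|X|-2$. Choose a minimal nonempty $C\subseteq X_1\setminus X$ with $\kappa(X\cup C)\le2$, and let $R$ be the complement of $X\cup C$.

If $|C|\ge2$, some translate $B$ of $X$ separates two elements of $C$. Both $B$ and its complement have at least three elements in $X\cup R$, and $|X|,|R|\ge3$. So, replacing $B$ by its complement if necessary, $|X\cap B|\ge2$ and $|R\setminus B|\ge2$. Two applications of the rule give $\kappa((X\cup B)\cap(X\cup C))\le2$, contrary to the choice of $C$.

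Hence $C=\{x\}$ and $\kappa(X)=\kappa(R)=2$. After dualizing if necessary, $x$ lies in the closures of both $X$ and $R$. These sets have rank at least three, so the simplification of $\cM_S/x$ is not $3$-connected. By translation this holds for every element $x$. However, every nonempty $3$-connected matroid has an element whose contraction has a $3$-connected simplification \cite{Cu}.
\end{proof}

\begin{theorem}\label{thm:rankn}
If $|L_U|=q^{n-1}+1$, then $U$ is of club type or of polynomial type.
\end{theorem}
\begin{proof}
By Propositions \ref{prop:crit} and \ref{prop:one}, $g_1=\theta_{n-2}$ and $U$ is self-polar. Scale $b$ so that $\Tr\omega$ vanishes on $U$. Then $M$ is symmetric, and $T=S^\perp$ at every point.

A point of weight $n-1$ gives the club type. Suppose that a point has weight $n-2$. In suitable coordinates
\[
U=\{(x,z)\mid x\in T,\ \Tr(zx')=\beta(x,x')\mbox{ for all }x'\in T\},
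\]
where $T=\langle1,\lambda\rangle$ and $\beta$ is a symmetric form on $T$. Since $1,\lambda,\lambda^2$ are independent, $\beta(x,x')=\Tr(yxx')$ for some $y\in K$. So $U$ is equivalent to $T\times T^\perp$, which is of polynomial type. From now on $n\ge5$ and all weights are at most $n-3$.

Let $[R\,|\,C]$ be the minor of $M-\diag(Y_0,\ldots,Y_{n-1})$ obtained by deleting the rows in $R$ and the columns in $C$. Then
\begin{equation}\label{eq:shift}
[R\,|\,C]=[C\,|\,R],\qquad [R+1\,|\,C+1]^\flat=\pm([R\,|\,C]^\flat)^q\quad\mbox{if }-1\in R\cup C.
\end{equation}
Define
\[
D_1=[-1\,|-2]^\flat,\quad D_2=[-3,-1\,|-4,-2]^\flat,\quad D_3=[-5,-3,-1\,|-6,-4,-2]^\flat,
\]
the last one for $n\ge7$. Up to a constant, $D_m$ is the polynomial $\Phi^\flat$ of Lemma \ref{lem:div} for $I=\emptyset$ and $J=\{-2,-4,\ldots,-2m\}$. So it has degree at most $\theta_{n-2m}$ and is divisible by $G_m$, and $D_1$ is a nonzero scalar multiple of $G_1$.

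If $D_m=0$, Rado's theorem on independent transversals \cite{Ox} gives a set $X$ containing $J$ and disjoint from $J+1$, with $\dim A_X<|X|+m$. By (\ref{eq:rank}), $\kappa(X)<m$ at every point. So Lemma \ref{lem:matroid} shows that $D_2\ne0$, and that $D_3\ne0$ if some point has weight at least three. Write $D_2=G_2h$. The binary form of degree $\theta_{n-4}$ corresponding to $D_2$ does not depend on the coordinates, up to a constant. As $|L_U|+\theta_{n-4}<q^n+1$, the point $\langle(0,1)\rangle$ can be chosen so that $\deg D_2=\theta_{n-4}$.

\smallskip
\emph{Step 1: a kernel vector without zeros.}
Let $Z$ be the matrix $M-\diag(Y^{q^i})$ with rows $-3,-1$ and column $-2$ deleted. Its signed maximal minors $z_i=\pm[-3,-1\,|\,i,-2]^\flat$ form a vector $z$ with $Zz=0$. By Lemma \ref{lem:div}, $z=G_2u$ for a polynomial vector $u$. By (\ref{eq:shift}),
\begin{equation}\label{eq:u}
u_{-4}=\pm h,\qquad u_0=\pm G_2^{q-1}h^q.
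\end{equation}
The entries of $u$ have no common root. Indeed, $D_1$ is a combination of the $z_i$, so such a root would be a point of some weight $w\ge2$. There $D_1$ has order exactly $\theta_{w-1}$. By Lemma \ref{lem:div}, $B=\{-2,0,1,\ldots,w-2\}$ is a basis of $\cM_S$. So is $B-1$, and hence its complement $\{-2\}\cup\{w-2,\ldots,n-4\}$ is a basis of $\cM_T$. By the same lemma, $z_{w-2}$ has order exactly $\theta_{w-2}$, and $u_{w-2}$ does not vanish.

\smallskip
\emph{Step 2: some point has weight at least three.}
Differentiating $Zu=0$ with respect to $Y$ gives $Zu'=u_0e_0$, where $e_0$ is the unit vector of row $0$. The vector $u_{-4}u'-u_{-4}'u$ has entry zero in position $-4$, and $Z$ maps it to $u_{-4}u_0e_0$. By Cramer's rule it is divisible by
\[
u_{-4}u_0/D_2=\pm G_2^{q-2}h^q.
\]
So $h$ divides $h'u$. By Step 1, $h$ divides $h'$, that is, $h'=0$. Hence the characteristic divides $\deg h$, but it does not divide $\theta_{n-4}$. So $g_2>0$. In particular $n\ge7$ and $D_3\ne0$.

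\smallskip
\emph{Step 3: some point has weight three.}
Modulo $h$, the entries $u_{-4}$ and $u_0$ vanish by (\ref{eq:u}), and the other entries generate the unit ideal. Since $Zu=0$, the polynomial $h$ divides
\[
[-5,-3,-1\,|-4,-2,0]^\flat=\pm D_3^q.
\]
Therefore
\begin{equation}\label{eq:g2}
g_2\ge\theta_{n-4}-q\theta_{n-6}=q^{n-5}+1.
\end{equation}
On the other hand $(q+1)g_3\le(q+1)\theta_{n-6}<q^{n-5}$, as $q>2$. The assertion follows from (\ref{eq:skip}).

\smallskip
\emph{Step 4: the minors $\Phi=[-3,-1\,|-4,-2]$ and $\Phi'=[-2,-1\,|-4,-3]$ are proportional.}
Both are multi-affine in $Y_0,\ldots,Y_{n-5}$, and $G_2$ divides $\Phi^\flat$ and $\Phi'^{\,\flat}$. By (\ref{eq:g2}) and Lemma \ref{lem:res},
\begin{equation}\label{eq:wr}
\Phi\,\partial_{n-5}\Phi'=\Phi'\,\partial_{n-5}\Phi,\qquad\mbox{where }\partial_i=\partial/\partial Y_i.
\end{equation}
At a point $y$ of weight $w$, let $s_i\in K^w$ be the vector of the $q^i$-th powers of a basis of $S$. The symmetric matrix $M-\diag(y^{q^i})$ has kernel spanned by the vectors $(x^{q^i})_i$, $x\in S$. So there is a constant $\gamma\ne0$ such that, at $Y_i=y^{q^i}$,
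\begin{equation}\label{eq:minors}
[R\,|\,C]=\gamma\,(-1)^{\sum R+\sum C}\det(s_i)_{i\in R}\,\det(s_i)_{i\in C}\qquad(|R|=|C|=w),
\end{equation}
the indices being taken in $\{0,\ldots,n-1\}$.

Take $w=3$. The $s_i$ are $n$ distinct points of a plane, no three consecutive ones collinear. Among the indices of the points on a line no nonzero difference is repeated. Otherwise that index set would equal one of its translates, and would be all of $\Z/n\Z$.

Both $\Phi$ and $\Phi'$ vanish at the chosen point. By (\ref{eq:minors}), there $\partial_i\Phi=Q(s_i)$ and $\partial_i\Phi'=Q'(s_i)$, where $Q$ and $Q'$ are equations of the two distinct line pairs
\[
s_{-4}s_{-2}\cup s_{-3}s_{-1}\qquad\mbox{and}\qquad s_{-4}s_{-3}\cup s_{-2}s_{-1}.
\]
They do not both vanish at $s_{-5}$, for otherwise four of $s_{-5},\ldots,s_{-1}$ would be collinear. The linear terms of (\ref{eq:wr}) show that every $s_i$ lies on the conic $Q'(s_{-5})Q=Q(s_{-5})Q'$. No line contains half of the points, so this conic is irreducible, and no three of the $s_i$ are collinear.

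Thus $\Phi$ has a zero at which all partial derivatives are nonzero. Distinct factors of a multi-affine polynomial have disjoint sets of variables, so $\Phi$ is irreducible and involves every variable. By (\ref{eq:wr}), $\Phi$ divides $\Phi'$.

\smallskip
\emph{Step 5: conclusion.}
At a point of weight two, $S$ is a multiple of some $\langle1,\mu\rangle$. By (\ref{eq:minors}), the value of $\Phi'/\Phi$ there is, up to a fixed sign, a cross-ratio of four consecutive conjugates of $\mu$. By Step 4 it is the same for all such points. If $\lambda$ and $\mu$ give the same cross-ratio, the projectivity matching the two quadruples agrees with its Frobenius conjugate on three points, so it lies in $\PGL(2,q)$. Hence, for a fixed $\lambda\notin\Fq$, every point of weight two contains a nonzero vector of $U\cap\lambda^{-1}U$. The number of these points is
\[
g_1-(q+1)g_2+qg_3\ \ge\ \theta_{n-2}-(q+1)\theta_{n-4}\ >\ \theta_{n-3}.
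\]
So $\dim(U\cap\lambda^{-1}U)\ge n-2$, and $U$ is of polynomial type by Lemma \ref{lem:kron}.
\end{proof}

\section{The classification, blocking sets and directions}\label{sec:5}

The inequality in the next theorem is obtained by projection from a point, as in \cite{DV,AS}.

\begin{theorem}\label{thm:main}
Let $n$ be prime, and let $L_U$ be an $\Fq$-linear set of rank $k\le n+r-2$ spanning $\PG(r-1,q^n)$. Then
\[
|L_U|\ge q^{k-1}+q^{k-2}+\cdots+q^{k-r+1}+1.
\]
If $q>2$ or $k<n+r-2$, equality holds if and only if $U$ is of club type or of polynomial type.
\end{theorem}
\begin{proof}
By (\ref{eq:size}), the inequality means $g_1\le\theta_{k-r}$. Equality is immediate for the club type, and is proved in \cite{JV} for the polynomial type. The rest is by induction on $r$. For $r=2$ the case $k=2$ is trivial, and otherwise Propositions \ref{prop:crit}, \ref{prop:one} and Theorems \ref{thm:vosper}, \ref{thm:rankn} apply.

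Let $r>2$. By Proposition \ref{prop:one}, some $u\in U$ has weight one. The image $\bar U$ of $U$ in $V/Ku$ has dimension $k-1$. A point of weight $w$ of $L_{\bar U}$ corresponds to a line through $\langle u\rangle$ on which $U$ induces a linear set of rank $w+1\le n$. By Proposition \ref{prop:crit}, this line contributes at most $\theta_{w-1}$ to $g_1(U)$. Hence
\[
g_1(U)\le g_1(\bar U)\le\theta_{k-r}.
\]
Suppose that equality holds. Then $L_{\bar U}$ and all these linear sets on lines have minimum size.

If $\bar U$ is of club type, one of the lines meets $U$ in a subspace $U_1$ of dimension $k-r+2$, and $U=U_1\times\Fq^{\,r-2}$ in a suitable basis. The assertion follows from the case $r=2$.

Otherwise $\bar U=\prod_i\Fq[\lambda]_{<k_i}$ with $k_1,k_2\ge2$. Put $\bar D=\prod_i\Fq[\lambda]_{<k_i-1}$, of dimension $k-r$. Since $k_i+k_j\le n$ for $i\ne j$, two vectors of $\bar U$ are proportional over $K$ only if they are proportional as tuples of polynomials. So a vector $x=(p_i(\lambda))_i\in\bar D$ has weight two in $\bar U$ if the $p_i$ have no common factor and $\deg p_i=k_i-2$ for some $i$. Such vectors span $\bar D$. To see this, use those in which one of $p_1,p_2$ equals $1$ and the other has maximal degree; if $k_1=k_2=2$, add the first two unit vectors.

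For such an $x$, the corresponding line carries a linear set of rank three and minimum size, so it has a point $P$ of weight two. The projection maps $U\cap P$ onto $\langle x,\lambda x\rangle$. Therefore $x$ lifts to $U\cap\lambda^{-1}U$, and $\dim(U\cap\lambda^{-1}U)\ge k-r$. All weights are less than $n$, and $U$ spans $V$. By Lemma \ref{lem:kron}, $U$ is of polynomial type.
\end{proof}

The nontrivial $\Fq$-linear blocking sets of $\PG(2,q^n)$ have rank $n+1$ and span the plane. The club type then gives the blocking set of the trace function.

\begin{cor}
Let $n$ be prime and $q>2$. Up to projectivities, the nontrivial $\Fq$-linear blocking sets of $\PG(2,q^n)$ of the minimum size $q^n+q^{n-1}+1$ are those defined by
\[
\{(x,\Tr x,c)\mid x\in K,\ c\in\Fq\}\qquad\mbox{and}\qquad\Fq[\lambda]_{<k_1}\times\Fq[\lambda]_{<k_2}\times\Fq[\lambda]_{<k_3},
\]
where $\lambda\in K\setminus\Fq$, $k_i\ge1$ and $k_1+k_2+k_3=n+1$.
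\end{cor}

No linearity has to be assumed for functions.

\begin{cor}
Let $p$ and $n$ be odd primes. Let $f:\F_{p^n}\to\F_{p^n}$ be any function, not of the form $\alpha x+\beta$, and let $N$ be the number of directions determined by its graph.
\begin{itemize}
\item[(i)] If $N<(p^n-2p^{n-2}+2p-1)/(p-1)$, then a nonzero multiple of $f-f(0)$ is additive and self-adjoint.
\item[(ii)] $N=p^{n-1}+1$ if and only if the graph of $f$ is affinely equivalent to the graph of the trace, or to $\F_p[\lambda]_{<m}\times\F_p[\lambda]_{<n-m}$ with $\lambda\notin\F_p$ and $0<m<n$.
\end{itemize}
\end{cor}
\begin{proof}
For odd $p$, a function with fewer than $(p^n+3)/2$ directions is additive up to a constant \cite{BBBSS,Ball}. The bound in \emph{(i)} is $\theta_n-2p\theta_{n-3}$, which is smaller than that. Apply Theorems \ref{thm:adjoint} and \ref{thm:main} with $q=p$.
\end{proof}

\appendix
\section{Appendix: An example for even $n$}

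For composite $n$, further linear sets of minimum size having two points of complementary weights are constructed in \cite{NPSZ}. The following sets have no such pair of points.

\begin{prop}
For every $q$ and every even $n\ge6$, there is a linear set of rank $n$ and size $q^{n-1}+1$ in $\PG(1,q^n)$ in which one point has weight $n-3$ and all others have weight at most two.
\end{prop}
\begin{proof}
Let $K=\Fq(\xi)$ and $T=\F_{q^2}\oplus\Fq\xi$. Choose a symmetric bilinear form $\beta$ on $T$ whose restriction to $\F_{q^2}$ is none of the $q^2$ forms $\Tr(yxx')$, $y\in K$. Put
\[
U=\{(x,z)\mid x\in T,\ \Tr(zx')=\beta(x,x')\mbox{ for all }x'\in T\}.
\]
The point $\langle(0,1)\rangle$ has weight $n-3$. The weight of $\langle(1,y)\rangle$ is the corank of the form $\beta(x,x')-\Tr(yxx')$ on $T$.

The products $xx'$ span a five-dimensional space. So, as $y$ varies, the Gram matrix takes $q^5$ values, each $q^{n-5}$ times. Its upper $2\times2$ block runs through $q^2$ nonzero matrices, and its last row is arbitrary. Whether that block has rank one or two, exactly $q^2$ last rows make the matrix singular. Hence $|L_U|=q^{n-5}q^4+1$, and the corank is never three.
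\end{proof}

\end{document}
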